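# Violation of the Wiedemann-Franz law at every temperature and coupling in the one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

We compute the particle conductance, thermopower and thermal conductance of a smooth channel joining two one-dimensional reservoirs of repulsive bosons. The solution is exact within generalized hydrodynamics. It holds at any temperature, for any interaction strengths, and for any profile of the channel, which enters through a single threshold energy. We prove that the channel always conducts particles better, and heat worse, than a free-fermion channel with the same threshold. The Lorenz number therefore lies strictly below the Wiedemann-Franz value at every temperature and finite coupling. At low temperature we obtain closed formulas that correct the existing Luttinger-liquid estimates. We end by showing that no passive junction between these reservoirs, however abrupt or disordered, reaches the quantum of thermal conductance.

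Two-terminal experiments with ultracold atoms measure particle and heat currents in the same device [1]. They can thus test the Wiedemann-Franz (WF) law. In units $\hbar=k_B=1$, $h=2\pi$, this law fixes the ratio of the thermal conductance $\mathcal K$ to the particle conductance $g$:

$$L\equiv\frac{\mathcal K}{gT}=\frac{\pi^2}{3}\equiv L_0 . \tag{1}$$

Filippone, Hekking and Minguzzi [2] predicted that one-dimensional (1D) bosons violate Eq. (1). Building on work on quantum wires [3,4], they described the gas as a Luttinger liquid (LL). They found $L=L_0/K_{\rm r}$ when phonons are not reflected, with $K_{\rm r}>1$ the Luttinger parameter of the reservoirs, and they estimated the thermopower from band curvature. This approach needs a low temperature and a channel that is far from depletion.

The Bethe ansatz [5] and generalized hydrodynamics (GHD) [6–8] have neither restriction. For a *uniform* gas, Doyon and Spohn [9] obtained the Drude weights and the zero-frequency current noise. The Drude weights have since been studied in detail [10] and measured [11], and low-temperature expansions exist for the joining of two uniform systems [12]. For an *inhomogeneous* gas, Hübner [13] showed that scattering off a large smooth impurity is governed by a self-consistent effective Hamiltonian. To our knowledge, the thermoelectric coefficients of such a channel have not been found. Nor is it known, even for a uniform gas, whether $L$ stays on one side of $L_0$ at all temperatures.

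In this Letter we settle both questions. We take the Euler-scale GHD equation [7,8] as the description of the gas, and define the transport coefficients by its stationary solution at first order in the bias. No further approximation is made. The derivations are in the Supplemental Material.

*Transport coefficients and model* - We consider the Hamiltonian

$$\mathcal H=\int dx\left[\frac{\partial_x\Psi^\dagger\partial_x\Psi}{2m}+V(x)\Psi^\dagger\Psi+\frac{c(x)}{2m}\Psi^\dagger\Psi^\dagger\Psi\Psi\right]. \tag{2}$$

The potential $V$ and the coupling $0<c<\infty$ are constant in two semi-infinite reservoirs $\alpha={\rm L,R}$, which need not be identical. In the channel they are arbitrary, but vary slowly on all microscopic lengths, including the thermal length. Small differences $\Delta\mu=\mu_{\rm L}-\mu_{\rm R}$ and $\Delta T=T_{\rm L}-T_{\rm R}$ drive the currents

$$J=g(\Delta\mu+s\Delta T),\qquad J_{\rm E}=TsJ+\mathcal K\Delta T . \tag{3}$$

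Here $s$ is the thermopower, and energy is measured from the chemical potential $\mu$.

In equilibrium, a rapidity $k$ is occupied with probability $f(\varepsilon)=1/(1+e^{\varepsilon/T})$. The dressed energy $\varepsilon(x,k)$ solves the Yang-Yang equation [5]

$$\varepsilon=\frac{k^2}{2m}+V-\mu-T\,\varphi*\ln(1+e^{-\varepsilon/T}),\qquad \varphi(k)=\frac1\pi\frac{c}{c^2+k^2}, \tag{4}$$

where $*$ is convolution in $k$. Quasiparticles cross the channel if their dressed energy exceeds

$$\varepsilon_*=\max_x\varepsilon(x,0).$$

We write $z=\varepsilon_*/T$, $f_*=f(\varepsilon_*)$ and $w=-df/d\varepsilon$. For functions of $\varepsilon>\varepsilon_*$ we use the product $(X_1,X_2)=\int_{\varepsilon_*}^\infty X_1X_2\,d\varepsilon$.

The solution involves three objects that depend only on $\varepsilon_*$ and $T$:

$$a(\varepsilon)=1-\frac{f(\varepsilon)}{f_*},\qquad G(\varepsilon,\varepsilon')=\min\{a(\varepsilon)f(\varepsilon'),\,a(\varepsilon')f(\varepsilon)\},\qquad b=G1 . \tag{5}$$

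Explicitly, $b(\varepsilon)=\int_\varepsilon^\infty w(\varepsilon')(\varepsilon'-\bar\varepsilon)\,d\varepsilon'$, with $\bar\varepsilon=(w,\varepsilon)/f_*$. Free fermions with threshold $\varepsilon_*$ have

$$hg_F=f_*,\qquad Ts_F=\bar\varepsilon,\qquad hT\mathcal K_F=(1,b).$$

Interactions enter through one more kernel. In each reservoir, for $k,q>0$, let $\varphi_-(k,q)=\varphi(k-q)-\varphi(k+q)$ and

$$\mathcal S_\alpha[X_1,X_2]=2\int_0^\infty\!\!\int_0^\infty dk\,dq\,|\varphi'(k+q)|\,Y_1(k)Y_2(q),\qquad Y_i=(1-f\varphi_-)^{-1}X_i . \tag{6}$$

A function of energy is read here as $X(\varepsilon(k))$, and is set to zero below threshold. We define $S$ by $(X_1,SX_2)=\frac12\sum_\alpha\mathcal S_\alpha[X_1,X_2]$, and put $\tilde S=S-SGS+SGSGS-\dots$. Our first result is

$$\boxed{\;\frac1{hg}=e^{z}+(a,\tilde Sa),\qquad Ts=\bar\varepsilon+(a,\tilde Sb),\qquad hT\mathcal K=(1,b)-(b,\tilde Sb).\;} \tag{7}$$

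All channels with the same $\varepsilon_*$ thus have the same coefficients. This extends to all temperatures, and to heat transport, the insensitivity of the LL conductance to interactions in the channel [4]. For a uniform gas, Eq. (7) is equivalent to the noise formula of Ref. [9].

*Lorenz number* - The kernels $G$ and $S$ are positive. We show that there is a number $\lambda<1$ such that, pointwise,

$$GSa\le\lambda a,\qquad GSG\le\lambda G . \tag{8}$$

Each series in Eq. (7) then alternates and has geometrically decreasing terms. It converges for all parameters, including weak coupling, and successive partial sums bracket the answer. This gives our second result:

$$\frac1{e^z+1}<hg<e^{-z},\qquad s>s_F>0,\qquad \tfrac12\mathcal K_F<\mathcal K<\mathcal K_F . \tag{9}$$

The free-fermion Lorenz number $L_F(z)=\mathcal K_F/g_FT$ decreases from $L_0$ to $1$ as $z$ goes from $-\infty$ to $+\infty$. Hence

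$$\boxed{\;L<L_F(z)<L_0\;} \tag{10}$$

for every temperature, every finite coupling and every smooth channel.

The lower bound on $g$ is reached by hard-core, or Tonks-Girardeau (TG), reservoirs. The upper bound is reached by ideal Bose reservoirs. Both limits give $s=s_F$ and $\mathcal K=\mathcal K_F$, in line with the known independence of ballistic heat flow from statistics [14]. Equation (9) shows that this independence fails at every finite coupling: the interacting gas conducts less heat than either ideal gas. It also shows that the figure of merit $s^2/L$ always exceeds its free-fermion value.

*Thermopower* - Take identical reservoirs with sound velocity $u_{\rm r}$, and $V(x)<\mu$ everywhere. As $T\to0$,

$$s=\frac{\pi^2T}{6K_{\rm r}}\frac{\partial\ln K_{\rm r}}{\partial\mu}+O(T^3),\qquad
L=\frac{L_0}{K_{\rm r}}\left[1+\frac{\pi^2T^2}{6K_{\rm r}}\frac{\partial\ln K_{\rm r}}{\partial\mu}\frac{\partial\ln u_{\rm r}}{\partial\mu}+O(T^4)\right]. \tag{11}$$

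The leading term of $L$ agrees with Ref. [2], but the corrections do not. For a uniform wire, Eqs. (8) and (9) of Ref. [2] give $s=\pi^2T/(3K_{\rm r}mu_{\rm r}^2)$ and a negative $T^2$ term in $L$. Both survive in the TG limit, where the Landauer formula makes them exponentially small. Equation (11) passes this test, since $K_{\rm r}\equiv1$ there. At weak coupling, $K_{\rm r}$ and $u_{\rm r}$ scale as the square root of $\mu-V=mu_{\rm r}^2$. The thermopower is then one quarter of the earlier estimate, and the $T^2$ term in $L$ is positive.

Equation (7) also describes the closing of the channel by a barrier. For $T\to0$ at fixed $z\simeq(V_{\max}-\mu)/T$, we find $s\to s_F$, $\mathcal K/\mathcal K_F\to1$ and

$$hg\to\frac1{e^z+1/K_{\rm r}},\qquad L\to L_F(z)\,\frac{e^z+1/K_{\rm r}}{e^z+1}. \tag{12}$$

For unequal reservoirs, $1/K_{\rm r}$ is the mean of $1/K_{\rm L}$ and $1/K_{\rm R}$. Raising the barrier takes $L$ from $L_0/K_{\rm r}$ to $1$ along a curve fixed by $K_{\rm r}$ alone.

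*Abrupt contacts and disorder* - Equations (7)–(12) require a smooth channel. They do not describe the reflection of phonons at abrupt contacts [2,3]. Some such restriction is needed for Eq. (10), since even free fermions have $L>L_0$ if their transmission has a dip at $\mu$.

A bound on heat transport does survive. Consider any junction that conserves particles and energy and is passive, meaning that it is not a source of free energy. It may be abrupt, disordered or non-integrable. Let $\mathcal K_\alpha$ be the thermal conductance of a uniform wire made of reservoir $\alpha$. Then

$$\mathcal K\le\frac{2\mathcal K_{\rm L}\mathcal K_{\rm R}}{\mathcal K_{\rm L}+\mathcal K_{\rm R}}<\frac{\pi^2T}{3h}. \tag{13}$$

This is the linear-response form of Pendry's bound [15], which was derived for free particles. Here it holds for interacting reservoirs at any temperature.

To conclude, the linear thermoelectric response of a smooth bosonic channel can be solved at all temperatures and couplings, and its Lorenz number never reaches the WF value. The coefficients could be read from the initial transfer of atoms and energy between two box traps, before excitations return from the far walls. Finite bias and corrections beyond the Euler scale remain open.

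# Supplemental Material

A prime on a function of $k$ denotes $\partial_k$. We set

$$\theta(k)=\frac1\pi\arctan\frac kc,\qquad e_k=\frac{k^2}{2m}+V-\mu,\qquad \nu=-\partial_kf=w\varepsilon',$$

so that $\theta'=\varphi$. The function $\varepsilon$ is even in $k$ and increasing for $k>0$ [5]. Hence $\nu>0$ for $k>0$, and $f\le f_0<1$, where $f_0$ is the occupation at $k=0$.

## S-I. MODEL

### A. Stationary states

For an occupation $n(x,k)$, dressing is defined by $F^{\rm dr}=F+\varphi*(nF^{\rm dr})$. The GHD equation [7,8] reads

$$\partial_t\big(n\,1^{\rm dr}\big)+\partial_x\big(n\,(e_k')^{\rm dr}\big)+\partial_k\big(n\Lambda^{\rm dr}\big)=0,\qquad \Lambda=-\partial_xV-(\partial_x\theta)*\big(n\,(e_k')^{\rm dr}\big). \tag{S-1}$$

The currents $hJ$ and $hJ_{\rm E}$ are the integrals over $k$ of $n(e_k')^{\rm dr}$ and $e_k\,n(e_k')^{\rm dr}$.

Following the idea of Ref. [13], introduce the effective Hamiltonian

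$$\mathcal E=e_k+\theta*\big(n\,(e_k')^{\rm dr}\big). \tag{S-2}$$

It obeys $\mathcal E'=(e_k')^{\rm dr}$ and $\partial_x\mathcal E=-\Lambda+\theta*\partial_x(n\mathcal E')$. In a stationary state, Eq. (S-1) turns the last term into $-\varphi*(n\Lambda^{\rm dr})$. Thus $\partial_x\mathcal E=-\Lambda^{\rm dr}$, and

$$\partial_xn\,\partial_k\mathcal E-\partial_kn\,\partial_x\mathcal E=0 . \tag{S-3}$$

Conversely, Eq. (S-3) gives $\partial_x\mathcal E=-\Lambda+\varphi*(n\,\partial_x\mathcal E)$. So again $\partial_x\mathcal E=-\Lambda^{\rm dr}$, and the state is stationary. In equilibrium, an integration by parts in Eq. (S-2) gives $\mathcal E=\varepsilon$.

### B. Linear response

To first order, write $\mathcal E=\varepsilon+D$ and $n=f(\mathcal E)+w\chi$. With $y=\delta(n\mathcal E')$, we have

$$\delta n=w\psi,\qquad\psi=\chi-D,\qquad y=\nu\chi+(fD)',\qquad D=\theta*y . \tag{S-4}$$

A thermal state at $\mu+\delta\mu$, $T+\delta T$ has $\chi=\delta\mu+\varepsilon\,\delta T/T$. We call this function $\chi_\alpha$ for reservoir $\alpha$.

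Equation (S-3) now says that $\chi$ is constant along the level curves of $\varepsilon(x,k)$. Above $\varepsilon_*$, each level curve has two branches, $k>0$ and $k<0$, which connect the reservoirs. Below $\varepsilon_*$, a curve leaving a reservoir turns back, so $\chi(k)=\chi(-k)$ in that reservoir. Closed curves inside the channel do not affect the values of $\chi$ in the reservoirs.

The currents are

$$hJ=\int_{\mathbb R}\nu\chi\,dk,\qquad hJ_{\rm E}=\int_{\mathbb R}\varepsilon\,\nu\chi\,dk . \tag{S-5}$$

The first formula follows directly from Eq. (S-4). For the second, $\varepsilon=e_k+\theta*(f\varepsilon')$ and the oddness of $\theta$ give $\int\varepsilon y=\int e_ky-\int f\varepsilon'D$. Equation (S-4) gives $\int\varepsilon y=\int\varepsilon\nu\chi-\int f\varepsilon'D$. Hence $\int e_ky=\int\varepsilon\nu\chi$.

In a reservoir, the linearized dynamics is $\partial_t\psi+v\,\partial_x\psi=0$, with $v=\varepsilon'/1^{\rm dr}$ of the sign of $k$ [6]. The reservoirs therefore fix the incoming values of $\psi$, whereas the channel conserves $\chi$. We must relate the two.

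## S-II. TRANSPORT COEFFICIENTS

### A. Two identities

In a reservoir, let $\langle F\rangle=\int_0^\infty\nu F\,dk=\int wF\,d\varepsilon$, and use the scalar product $\langle F_1F_2\rangle$. The map $\chi\mapsto\psi$ preserves parity. Call it $A$ on even functions and $B$ on odd functions, both restricted to $k>0$.

Equation (S-4) gives $D=[\theta*(\nu\chi)]^{\rm dr}$. So $A-1$ and $B-1$ have bounded smooth kernels with respect to the finite measure $\nu\,dk$, and are compact.

For any two perturbations, Eq. (S-4) gives the pointwise relation

$$\nu(\chi_1\chi_2-\psi_1\psi_2)=y_1D_2+y_2D_1-(fD_1D_2)'. \tag{S-6}$$

The right side integrates to zero over $\mathbb R$, because $\theta$ is odd. Taking $\chi_1$ even and $\chi_2$ odd yields $A^TB=1$. By the Fredholm alternative, $B$ is invertible and

$$A^TB=AB^T=1 . \tag{S-7}$$

This is a form of the Korepin-Slavnov identity for the shift function [16].

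Next take two odd functions $j_1,j_2$, and integrate Eq. (S-6) over $k>0$ only. Now $y_i$ is even, $D_i(0)=0$, and

$$D_i(k)=\int_0^\infty[\theta(k-q)+\theta(k+q)]\,y_i(q)\,dq .$$

The terms with $\theta(k-q)$ cancel, leaving

$$\langle j_1j_2\rangle-\langle Bj_1\,Bj_2\rangle=2\int_0^\infty\!\!\int_0^\infty\theta(k+q)\,y_1(k)y_2(q)\,dk\,dq .$$

Define $X_i(k)=\int_0^k\nu j_i$ and $Y_i(k)=\int_0^ky_i=X_i+fD_i$. Integration by parts gives $D_i=\varphi_-Y_i$, so $Y_i$ is the function in Eq. (6). We insert

$$2\theta(k+q)=1-2\int_k^\infty\!\!\int_q^\infty|\varphi'(k'+q')|\,dk'dq'$$

and use $\int_0^\infty y_i=\langle j_i\rangle$. The result is

$$\langle Bj_1\,Bj_2\rangle=\langle j_1j_2\rangle-\langle j_1\rangle\langle j_2\rangle+\mathcal S[X_1,X_2]. \tag{S-8}$$

### B. Matching to the reservoirs

Split $\chi$ into even and odd parts, $\chi=\chi_e+j/2$. The incoming conditions are $A\chi_e\pm\frac12Bj=A\chi_\alpha$, with the upper sign for L. By Eq. (S-7), they are equivalent to

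$$\chi_e\pm\tfrac12B_\alpha^TB_\alpha\,j=\chi_\alpha . \tag{S-9}$$

By Sec. S-I B, $j$ vanishes below $\varepsilon_*$. Above $\varepsilon_*$, both $j$ and $\chi_e$ are the same functions of $\varepsilon$ on the two sides. Subtracting the two conditions gives, for every $\eta$ supported above $\varepsilon_*$,

$$\mathcal R[\eta,j]\equiv\tfrac12\sum_\alpha\langle B_\alpha\eta\;B_\alpha j\rangle=\langle\eta\,(\Delta\mu+\varepsilon\Delta T/T)\rangle . \tag{S-10}$$

The form $\mathcal R$ is bounded and coercive, so $j$ exists and is unique. Equation (S-9) then determines $\chi_e$ on both sides. The currents are $hJ=\langle j\rangle$ and $hJ_{\rm E}=\langle\varepsilon j\rangle$.

At $J=0$, the Cauchy-Schwarz inequality for $\mathcal R$ gives

$$hT\mathcal K=\max_{\langle\eta\rangle=0}\frac{\langle\varepsilon\eta\rangle^2}{\mathcal R[\eta,\eta]} . \tag{S-11}$$

### C. Solution

Put $I=hJ$ and $X(\varepsilon)=\int_{\varepsilon_*}^\varepsilon wj=Ia+\xi$. The function $\xi$ vanishes at $\varepsilon_*$ and at infinity, and $j=I/f_*+w^{-1}\partial_\varepsilon\xi$.

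The kernel $G$ of Eq. (5) is the Green function of $-\partial_\varepsilon w^{-1}\partial_\varepsilon$ with these boundary conditions. Indeed, it is linear in $f$ on each side of $\varepsilon'$, and $w^{-1}\partial_\varepsilon G$ jumps there by $-(a+f/f_*)=-1$.

Insert Eq. (S-8) into Eq. (S-10). Test functions with $\langle\eta\rangle=0$ give $\xi=-G(SX+\Delta T/T)$, that is,

$$X=(1+GS)^{-1}\big(Ia-b\,\Delta T/T\big).$$

The test function $\eta=1/f_*$, together with $1/f_*-1=e^z$, gives

$$Ie^z+(a,SX)=\Delta\mu+\bar\varepsilon\,\Delta T/T .$$

The energy current is

$$hJ_{\rm E}=I\bar\varepsilon-(1,\xi)=I\bar\varepsilon+(1,b)\,\Delta T/T+(b,SX).$$

Eliminating $X$ yields Eqs. (3) and (7), with $\tilde S=S(1+GS)^{-1}$. The next section shows that the expansion of this inverse converges on $a$ and $b$.

## S-III. BOUNDS ON THE COEFFICIENTS

### A. Proof of Eq. (8)

We have $\varphi_->0$ and $\int_0^\infty\varphi_-(k,q)\,dq=2\theta(k)<1$. So $(1-f\varphi_-)^{-1}$ is a convergent series of positive kernels, on both $L^1$ and $L^\infty$. Also, $2|\varphi'(k+q)|$ is a probability density on the quadrant. Hence $S$ has a positive, symmetric, integrable kernel.

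In one reservoir, take $X_1=1-f$ and $X_2=f$ on the whole half-line $k>0$. Put $D_i=\varphi_-Y_i\ge0$, so that $Y_i=X_i+fD_i$. The map $Y\mapsto1-f+f\varphi_-Y$ preserves the condition $0\le Y\le1$. Therefore $D_1\le2\theta<1$ and $Y_1<1$, which gives

$$\mathcal S[1-f,1-f]<1 . \tag{S-12}$$

Next, $(\partial_k+\partial_q)\varphi_-(k,q)=2|\varphi'(k+q)|$. It follows that

$$\begin{aligned}\mathcal S[1-f,f]&=\int_0^\infty(Y_1D_2'+Y_2D_1')\,dk\\&=\int_0^\infty\big[(1-f)D_2'+fD_1'+f(D_1D_2)'\big]dk\\&=\big\langle D_1-D_2(1-D_1)\big\rangle<\langle1\rangle=f_0<1 .\end{aligned} \tag{S-13}$$

The boundary terms vanish because $D_i(0)=0$, and because $f$ and $D_2$ decay at infinity.

Since $a\le1-f$, positivity turns Eqs. (S-12) and (S-13) into

$$(a,Sa)<1,\qquad\lambda\equiv(f,Sa)<1 .$$

Now use $G(\varepsilon,\varepsilon')\le a(\varepsilon)f(\varepsilon')$. Applied once, it gives $GSa\le\lambda a$. Applied to both factors, it gives $GSG(\varepsilon,\varepsilon')\le\lambda\,a(\varepsilon)f(\varepsilon')$. The kernel $GSG$ is symmetric, so the same bound holds with $\varepsilon$ and $\varepsilon'$ exchanged. The smaller of the two bounds is $\lambda G$. This proves Eq. (8). Acting on the constant function gives $GSb\le\lambda b$.

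### B. Proof of Eqs. (9) and (10)

For $U,W\in\{a,b\}$, the numbers $(U,S(GS)^nW)$ are positive, and each is at most $\lambda$ times the preceding one. Therefore

$$0<(U,\tilde SW)<(U,SW).$$

Together with $(a,Sa)<1$, this proves the bounds on $g$ and $s$ and the upper bound on $\mathcal K$. Also $s_F>0$, because $w$ is even in $\varepsilon$.

For the lower bound on $\mathcal K$, insert $\eta=\varepsilon-\bar\varepsilon$ in Eq. (S-11). This $\eta$ has $X=-b$ and $\langle\eta^2\rangle=\langle\varepsilon\eta\rangle=(1,b)$. Moreover $(b,Sb)=(1,GSb)\le\lambda(1,b)$. Thus $\mathcal K\ge\mathcal K_F/(1+\lambda)>\mathcal K_F/2$.

It remains to show that $L_F$ decreases. Measure energies in units of $T$. Then $L_F(z)$ is the variance of $\varepsilon$ under the weight $w$ restricted to $\varepsilon>z$. Let $M_1(z)$ and $M_2(z)$ be the first two moments of $\varepsilon-z$. Since $w=f(1-f)$,

$$M_1(z)=\int_0^\infty dt\,\exp\Big[-\int_z^{z+t}(1-f)\,d\varepsilon\Big],$$

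which is strictly decreasing in $z$. It follows that

$$M_2=\frac2{f(z)}\int_z^\infty fM_1\,d\varepsilon<2M_1^2,\qquad \frac{dL_F}{dz}=[1-f(z)]\,(M_2-2M_1^2)<0 .$$

The limits $\pi^2/3$ and $1$ are the variances of the logistic and exponential distributions. Finally, $\mathcal K<\mathcal K_F$ and $g>g_F$ give Eq. (10).

### C. Ideal reservoirs

For $c\to\infty$, $B\to1$, and Eq. (S-10) gives the free-fermion coefficients.

For $c\to0$ with $\mu<V$ in the reservoirs, $f_0$ stays below $1$. The weight $2|\varphi'(k+q)|$ concentrates at $k=q=0$, where $X$ vanishes, so $S\to0$. Equation (7) gives $hg=e^{-z}$, $s=s_F$ and $\mathcal K=\mathcal K_F$. If the channel is also ideal, Eq. (4) identifies $e^{-z}$ with the Bose occupation at the top of the barrier. This is Landauer's result for ideal bosons.

## S-IV. LOW TEMPERATURES

Let $Q$ be the Fermi rapidity of a reservoir and $Z(k)=1^{\rm dr}$. At $T=0$, the standard relations [17] are

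$$K_{\rm r}=Z^2,\qquad u_{\rm r}=\varepsilon'/Z,\qquad dQ/d\mu=1/u_{\rm r},$$

where functions written without an argument are evaluated at $Q$. As $T\to0$, $\sup_k\varphi*f\to2\theta(Q)<1$. The kernels of $A-1$ and $B-1$ therefore remain bounded and smooth.

### A. Closing the channel

The measure $\nu\,dk$ concentrates at $Q$, so in operator norm $Aj\to j+(Z-1)\langle j\rangle$. Equation (S-7) then gives

$$\langle(Bj)^2\rangle\to\langle j^2\rangle-\langle j\rangle^2+\langle j\rangle^2/K_{\rm r}.$$

Compare this with Eq. (S-8). In Eq. (7), $(a,\tilde Sa)$ tends to $1/K_{\rm r}$, and the terms $(a,\tilde Sb)$ and $(b,\tilde Sb)$ become negligible. This proves Eq. (12). At the top of the barrier the gas is dilute, and Eq. (4) gives $\varepsilon_*=V_{\max}-\mu+O(T^{3/2})$.

### B. Open channel

If $V(x)<\mu$ everywhere, $\varepsilon_*$ tends to a negative constant. The reflected states then have exponentially small weight in $\langle\cdot\rangle$. Up to exponentially small terms, we may solve Eq. (S-10) for a uniform wire, where $(B^TB)^{-1}=A^TA$. Since $A1=Z$ and $A\varepsilon=\varepsilon-T\partial_T\varepsilon\equiv P$,

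$$hg=\langle Z^2\rangle,\qquad hgTs=\langle ZP\rangle,\qquad hT\mathcal K=\langle P^2\rangle-\frac{\langle ZP\rangle^2}{\langle Z^2\rangle}. \tag{S-14}$$

The three averages reproduce the current noise of Ref. [9].

Let $R(k,q)$ be the resolvent of $\varphi$ on $[-Q,Q]$. Define $R_\pm(k,q)=R(k,q)\pm R(k,-q)$ and $r=R(Q,-Q)=(R_+-R_-)/2$. A prime on $R_\pm$ acts on the first argument. A dot is the total derivative with respect to $Q$. Differentiating the ground-state integral equations gives

$$\partial_QR(k,q)=R(k,Q)R(Q,q)+R(k,-Q)R(-Q,q),$$
$$(\partial_k+\partial_q)R(k,q)=-R(k,Q)R(Q,q)+R(k,-Q)R(-Q,q),$$
$$Z'(k)=-ZR_-(k,Q),\qquad\partial_QZ(k)=ZR_+(k,Q),\qquad\partial_Q\varepsilon'(k)=\varepsilon'R_-(k,Q).$$

At the Fermi point these imply

$$\begin{gathered}\dot Z=2rZ,\qquad\dot\varepsilon'=\varepsilon''+\varepsilon'R_-,\\ R_+'+R_-'=-R_+R_-,\qquad R_+'-R_-'=\dot r-r(R_++R_-).\end{gathered} \tag{S-15}$$

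Put $\sigma^2=\pi^2T^2/3$. The measure $\nu\,dk$ has mean $\bar Q$ and, to leading order, variance $\delta^2=\sigma^2/\varepsilon'^2$. For smooth $F$, up to $O(T^4)$,

$$\langle F\rangle=F(\bar Q)+\tfrac12\delta^2F'',\qquad\int_0^\infty fF\,dk=\int_0^{\bar Q}F\,dk+\tfrac12\delta^2F' .$$

The Sommerfeld expansion of Eq. (4) shifts $\varepsilon(k)$ by $-\frac12\delta^2\varepsilon'R_+(k,Q)$. Using $\langle\varepsilon\rangle=0$ and Eq. (S-15), we obtain

$$P(k)=\varepsilon(k)+\delta^2\varepsilon'R_+(k,Q),\qquad\bar Q-Q=\tfrac12\delta^2\big(R_++R_--\dot\varepsilon'/\varepsilon'\big).$$

The function $Z(k)$ equals its ground-state value for Fermi rapidity $\bar Q$, plus $\frac12\delta^2\partial_q[R_+(k,q)Z(q)]_{q=Q}$. With relative errors $O(T^4)$ in the first and last lines, and $O(T^2)$ in the second,

$$\begin{aligned}\langle Z^2\rangle&=Z^2\big[1+4r(\bar Q-Q)+\delta^2(R_-^2-R_-'+R_+'-R_+R_-)\big]=Z^2\big[1+\delta^2(\dot r+2r^2-2r\dot\varepsilon'/\varepsilon')\big],\\ \langle ZP\rangle&=\delta^2\varepsilon'(Z'+ZR_+)=2\delta^2\varepsilon'Zr,\\ \langle P^2\rangle&=\sigma^2\big[1+\delta^2(2R_+'+R_+^2)\big]=\sigma^2\big[1+\delta^2(\dot r+2r^2)\big].\end{aligned}$$

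Equation (S-14) then gives

$$Ts=2\delta^2u_{\rm r}r,\qquad L=\frac{L_0}{K_{\rm r}}\Big[1+2\delta^2r\,\frac{\dot u_{\rm r}}{u_{\rm r}}\Big].$$

Substituting $r=\dot K_{\rm r}/4K_{\rm r}$, $d/dQ=u_{\rm r}\,\partial/\partial\mu$ and $\delta^2u_{\rm r}^2=\sigma^2/K_{\rm r}$ yields Eq. (11).

## S-V. ARBITRARY JUNCTIONS

Here GHD is used only in the reservoirs. The second variation of the Yang-Yang free energy has density $\frac1{4\pi}\int_{\mathbb R}Zw\psi^2dk$. This quantity is conserved by the linearized dynamics, with flux $\frac1{4\pi}\int_{\mathbb R}\nu\psi^2dk$. Passivity means that the stationary flux to the right of the junction does not exceed the flux to its left.

By Eq. (S-7), $\int_{\mathbb R}\nu\psi^2dk=2\langle\chi_ej\rangle$. Equation (S-9) still holds in each reservoir, now with two different functions $j_{\rm L}$ and $j_{\rm R}$. Conservation of particles and energy gives $\langle j_\alpha\rangle=hJ$ and $\langle\varepsilon j_\alpha\rangle=hJ_{\rm E}$. Passivity thus reads

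$$h\Big(J\Delta\mu+J_{\rm E}\frac{\Delta T}T\Big)\ge\frac12\sum_\alpha\big\langle(B_\alpha j_\alpha)^2\big\rangle . \tag{S-16}$$

Set $J=0$, so that $J_{\rm E}=\mathcal K\Delta T$. Equation (S-11), applied to a uniform wire, gives

$$\big\langle(B_\alpha j_\alpha)^2\big\rangle\ge\frac{hJ_{\rm E}^2}{T\mathcal K_\alpha}.$$

Inserting this in Eq. (S-16) proves the first inequality of Eq. (13). The second follows from Eq. (9) applied to each uniform wire:

$$hT\mathcal K_\alpha<(1,b)\le\int_{\varepsilon_*}^\infty w\,\varepsilon^2d\varepsilon<\frac{\pi^2T^2}3 .$$
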